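\documentclass{scrartcl}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\V}{\mathbf{V}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\Grp}{\mathbf{G}}
\newcommand{\Sl}{\mathbf{Sl}}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pol}[1]{\mathrm{Pol}(#1)}
\newcommand{\alp}[1]{\mathrm{alph}(#1)}
\newcommand{\step}[1]{\Rightarrow_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the regularity of closures under partial commutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closure of a regular language under a partial commutation need not be
regular. We study which algebraic restrictions on the language guarantee that
it is. For varieties of finite monoids, the answer is the same for every
non-empty partial commutation or semi-commutation: all closures are regular if
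and only if the variety is contained in $\DS$. We also determine the varieties
whose polynomial closure is stable under these operations, and the partial
commutations that preserve regularity on the largest positive variety not
containing $(ab)^*$. In particular, the closure of a group language under a
partial commutation is always regular, which answers a question of Cano,
Guaiana, and Pin.
\end{abstract}

\section{Introduction}

A standard way to express concurrency in language theory is to let certain
pairs of adjacent letters change places. If the permitted exchanges are
symmetric, one speaks of a \emph{partial commutation}, and in general of a
\emph{semi-commutation} \cite{CL87}. The closure of a language under the
exchanges describes all behaviors of a concurrent system, given some of its
schedules. Such closures also arise in verification, as sets of reachable
configurations of systems in which neighboring processes swap their states
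\cite{BMT07}.

In both settings, one would like the closure of a regular language to be
regular. This fails already for $(ab)^*$: if $a$ and $b$ commute, the closure
consists of the words with equally many $a$'s and $b$'s. Moreover, Sakarovitch
\cite{Sak92} showed that regularity of the closure under a partial commutation
$I$ is undecidable unless $I$ is transitive. Research has therefore concentrated
on finding large classes of languages for which regularity is guaranteed.

Several such classes consist of polynomials, that is, of finite unions of marked
products, over a variety of finite monoids. Guaiana, Restivo, and Salemi
\cite{GRS04} proved that the polynomials over semilattices and over commutative
monoids form classes closed under partial commutations. For semi-commutations,
the first of these results is due to Bouajjani, Muscholl, and Touili
\cite{BMT07} and the second to C\'ec\'e, H\'eam, and Mainier \cite{CHM08}.

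Less was known about \emph{group languages}, the languages recognized by finite
groups. Cano, Guaiana, and Pin \cite{CGP13} proved that their polynomials form a
class closed under $I$ if the complement of $I$ is transitive, and that the
closures are regular under a further sufficient condition on the graph of $I$.
They asked whether the closure of a group language is regular for every $I$.
Later work of Hoffmann \cite{Hof20} concerns the case in which all letters
commute. The paper \cite{CGP13} also considers $\W$, the largest positive
variety of languages not containing $(ab)^*$, and shows that its languages have
regular closures when $I$ is transitive. This leaves open what happens for other
$I$, and whether the closures stay in $\W$.

This work makes two contributions. First, we answer the question on group
languages affirmatively, as part of a classification of all varieties. Let $\DS$
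be the variety of finite monoids whose regular $\mathcal{D}$-classes are
subsemigroups, and let $\Sl$ be the variety of semilattices. Theorem
\ref{thm:varieties} states that, for a variety $\V$, each of the following
assertions implies the others:
\begin{itemize}
\item Under some non-empty semi-commutation, all languages of $\V$ over its
alphabet have regular closures.
\item Under every semi-commutation, all polynomials over $\V$ have regular
closures.
\item The class of polynomials over $\V\vee\Sl$ is closed under all
semi-commutations.
\item $\V$ is contained in $\DS$.
\end{itemize}
The closure theorems of \cite{GRS04,BMT07,CHM08} mentioned above are the cases
$\V=\Sl$ and $\V=\Com$. Second, Theorem \ref{thm:w} shows that $I$ preserves
regularity on $\W$ exactly when its graph has no induced cycle of length four,
and that the closure can leave $\W$ even for transitive $I$. For graphs without
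such a cycle, this determines all positive varieties with regular closures. For
the remaining graphs, we do not classify arbitrary positive varieties.

The method comes from Zetzsche's proof that valence grammars over finite monoids
generate context-free languages \cite[Lemmas 6 and 8]{Zet11}. He observes that
every long alternating product in a finite group contains a stretch that can be
regrouped without changing the value. Hence, a suitably minimal traversal of a
derivation tree enters each subtree only a bounded number of times. We apply
this exchange argument to rearrangements of a word, and extend it from groups to
$\DS$ and to the ordered monoids of $\W$. The extensions use Ramsey's theorem,
which is also a main tool in \cite{CGP13}. The last step for $\W$, from bounded
alternation to regularity, is Hashiguchi's rank argument \cite{Has91}.

\section{Basic notions}

Alphabets are finite and non-empty, and $\lambda$ is the empty word. The set of
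letters occurring in a word $w$ is $\alp{w}$. For $B\subseteq A$, the morphism
$\pi_B:A^*\to A^*$ erases the letters outside $B$ and fixes those in $B$.

A \emph{semi-commutation} on $A$ is an irreflexive relation $R\subseteq A\times
A$. We write $pabq\step{R}pbaq$ for $(a,b)\in R$ and $p,q\in A^*$. The
\emph{closure} of $L\subseteq A^*$ is
\[ R^*(L):=\{t\in A^* \mid \exists w\in L: w\step{R}^* t\}. \]
A \emph{partial commutation} is a symmetric semi-commutation $I$. In this case,
$\step{I}^*$ is a congruence, and words related by it are called
\emph{equivalent}. We regard $I$ as an undirected graph on $A$ and call it
\emph{transitive} if this graph is a disjoint union of cliques.

For $L\subseteq A^*$, we write $x\le_L y$ if $pxq\in L$ implies $pyq\in L$ for
all $p,q\in A^*$. This preorder is compatible with concatenation. The quotient
of $A^*$ by the associated equivalence, ordered by $\le_L$, is the
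\emph{syntactic ordered monoid} of $L$. A \emph{positive variety} is a class of
regular languages that contains $\emptyset$ and $A^*$ for each $A$ and is closed
under finite unions, finite intersections, inverse morphisms, and the quotients
$L\mapsto\{x\mid pxq\in L\}$.

A \emph{variety} is a class of finite monoids closed under submonoids,
homomorphic images, and finite direct products. The smallest variety containing
$\V$ and $\V'$ is $\V\vee\V'$. The varieties $\Grp$ of groups, $\Com$ of
commutative monoids, and $\Sl$ of commutative idempotent monoids are all
contained in $\DS$. A \emph{language of $\V$} is a language recognized by a
monoid in $\V$. These languages form a positive variety. The \emph{polynomial
closure} $\Pol{\V}$ consists of the finite unions of \emph{monomials}
$L_0a_1L_1\cdots a_nL_n$, where $n\ge0$, the $a_i$ are letters, and the $L_i$
are languages of $\V$.

Given a finite monoid $M$, we let $\omega$ be a positive integer such that
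$x^\omega$ is idempotent for all $x\in M$. We call $x$ a \emph{factor} of $e$ if
$e\in MxM$. Elements $x,y$ are \emph{mutually inverse} if $xyx=x$ and $yxy=y$.
Besides Ramsey's theorem, we use the following published results.
\begin{itemize}
\item[(F1)] If $M\in\DS$, $e\in M$ is idempotent, and $s$ is a product of
factors of $e$, then $(ese)^\omega=e$. If a variety $\V$ is not contained in
$\DS$, then $(ab)^*$ is a language of $\V$. See \cite[Section 8.1]{Alm94}.
\item[(F2)] For each variety $\V$, the class $\Pol{\V}$ is a positive variety
and is closed under concatenation \cite{Arf91,PW97}.
\item[(F3)] There is a largest positive variety $\W$ that does not contain
$(ab)^*$. If $M$ is the syntactic ordered monoid of a language in $\W$, the
elements $x,y\in M$ are mutually inverse, and $z$ lies in the minimal ideal of
the submonoid generated by $x$ and $y$, then $xy\le(xyzxy)^\omega$. See
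\cite{CP04}, where the syntactic order is written in the opposite direction.
\end{itemize}

\section{Rearranging words}

Fix a semi-commutation $R$ and a word $t=t_1\cdots t_n$ with letters $t_i$. A
sequence $\sigma=i_1\cdots i_k$ of positions \emph{spells} the word
$t(\sigma):=t_{i_1}\cdots t_{i_k}$. An \emph{arrangement} of $t$ is a sequence
that lists each position exactly once. An \emph{inversion} is a pair $(j,i)$
such that $j>i$ and $j$ is listed before $i$. It is a \emph{descent} if $j$ is
listed immediately before $i$. The descents divide an arrangement into
increasing sequences, its \emph{runs}. An arrangement is \emph{admissible} if
$(t_j,t_i)\in R$ for each inversion $(j,i)$.

\begin{lemma}\label{lemma:arrangements}
We have $w\step{R}^* t$ if and only if $w$ is spelled by an admissible
arrangement of $t$. Swapping the two entries of a descent in an admissible
arrangement yields an admissible arrangement with one inversion fewer.
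\end{lemma}
\begin{proof}
Swapping a descent removes this inversion and affects no other pair, which
proves the second statement. On the spelled word, the swap is a step of
$\step{R}$. By repeating it, we reach the increasing arrangement, which spells
$t$.

Conversely, let $w\step{R}^* t$. Following the positions of $t$ backwards
through the derivation gives an arrangement that spells $w$. If $(j,i)$ is one
of its inversions, some step turns $ji$ into $ij$. Hence, $(t_j,t_i)\in R$.
\end{proof}

The next lemma takes the place of \cite[Lemma 6]{Zet11}, which applies to
groups.

\begin{lemma}\label{lemma:exchange}
For each $M\in\DS$, there is an $m\ge1$ such that the following holds. In every
product
\[ (g_1h_1f_1)(g_2h_2f_2)\cdots(g_mh_mf_m) \]
of elements of $M$, one can replace $g_ih_i$ by $h_ig_i$ for all $i$ in some
non-empty set of indices without changing the value.
\end{lemma}
\begin{proof}
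Give each pair $1\le i<j\le m+1$ the color
\[ \bigl(g_ih_if_i\cdots g_{j-1}h_{j-1}f_{j-1},\;\;
         h_ig_if_i\cdots h_{j-1}g_{j-1}f_{j-1}\bigr)\in M\times M. \]
If $m$ is large enough in terms of $M$, Ramsey's theorem provides indices
$i_0<\cdots<i_{3\omega}$ all of whose pairs have the same color $(e,s)$.
Considering $i_0,i_1,i_2$, we see that $e$ is idempotent. Furthermore, $s$ is a
product of factors of $e$.

The indices delimit $3\omega$ consecutive blocks, each of value $e$. Perform the
replacement at all indices in the blocks numbered $2,5,\ldots,3\omega-1$. This
changes the product of the blocks from $e$ to $(ese)^\omega$, which equals $e$
by (F1).
\end{proof}

\begin{lemma}\label{lemma:runs}
For each $L\in\Pol{\DS}$, there is a $d\ge1$ such that, for every
semi-commutation $R$, every $t\in R^*(L)$ has an admissible arrangement with at
most $d$ runs that spells a word in $L$.
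\end{lemma}
\begin{proof}
Since we can take the maximum over finitely many monomials, we may assume
$L=L_0a_1L_1\cdots a_nL_n$. Let $\varphi:A^*\to M$ be a morphism with $M\in\DS$
that recognizes all the $L_i$, and let $m$ be the constant of Lemma
\ref{lemma:exchange} for $M$.

By Lemma \ref{lemma:arrangements}, some admissible arrangement of $t$ spells a
word in $L$. Choose one, $\sigma$, with as few inversions as possible. Write
$\sigma=\sigma_0p_1\sigma_1\cdots p_n\sigma_n$, where $p_i$ is a position
carrying $a_i$ and $t(\sigma_i)\in L_i$.

Suppose that some $\sigma_r$ contains at least $2m$ descents. By selecting every
other one, we obtain $m$ disjoint descents, so that
\[ \sigma_r=\tau_0\,j_1i_1\,\tau_1\cdots j_mi_m\,\tau_m,
   \qquad j_k>i_k \text{ for } 1\le k\le m. \]
Apply Lemma \ref{lemma:exchange} to $g_k=\varphi(t_{j_k})$,
$h_k=\varphi(t_{i_k})$, and $f_k=\varphi(t(\tau_k))$. It shows that we can swap a
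non-empty set of these descents without changing $\varphi(t(\sigma_r))$. The
resulting arrangement still spells a word in $L$. By Lemma
\ref{lemma:arrangements}, it is admissible and has fewer inversions, contrary to
the choice of $\sigma$.

Thus, each $\sigma_r$ contains at most $2m-1$ descents. Each $p_i$ takes part in
at most two more, so $\sigma$ has at most $d:=(n+1)(2m+1)$ runs.
\end{proof}

\section{Closures of polynomials}

The aim of this section is the classification of varieties announced in the
introduction. For the positive direction, we have to turn the bound on the
number of runs into an expression for the closure. We will cut a word into
boundedly many pieces such that, inside a piece, each letter determines the run
it belongs to. The contribution of a piece to a run is then just a projection of
the piece.

Let $L\subseteq A^*$ be regular, let $R$ be a semi-commutation on $A$, let
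$d\ge1$, and put $k:=d|A|$. A \emph{$d$-scheme} consists of sets
$B_{r,s}\subseteq A$ and words $x_{r,s}\in A^*$, for $1\le r\le k$ and $1\le
s\le d$, such that
\begin{itemize}
\item[(S1)] for each $r$, the sets $B_{r,1},\ldots,B_{r,d}$ are pairwise
disjoint,
\item[(S2)] $B_{r',s'}\times B_{r,s}\subseteq R$ whenever $r<r'$ and $s'<s$,
\item[(S3)] $(x_{1,1}\cdots x_{k,1})(x_{1,2}\cdots x_{k,2})\cdots(x_{1,d}\cdots
x_{k,d})\in L$.
\end{itemize}
Here, $r$ stands for a piece and $s$ for a run. The \emph{language} of the
scheme is $K_1\cdots K_k$, where $K_r$ is the set of all words $y$ such that
\begin{itemize}
\item[(K1)] $y\in(B_{r,1}\cup\cdots\cup B_{r,d})^*$,
\item[(K2)] $x_{r,s}\le_L\pi_{B_{r,s}}(y)$ for each $s$,
\item[(K3)] if $a\in B_{r,s}$, $b\in B_{r,s'}$, $s'<s$, and some $a$ stands to
the left of some $b$ in $y$, then $(b,a)\in R$.
\end{itemize}

\begin{lemma}\label{lemma:schemes}
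The language of each $d$-scheme is contained in $R^*(L)$. If $t$ has an
admissible arrangement with at most $d$ runs that spells a word in $L$, then $t$
belongs to the language of some $d$-scheme.
\end{lemma}
\begin{proof}
Let $y=y_1\cdots y_k$ with $y_r\in K_r$. Assign the level $s$ to a position in
$y_r$ if its letter lies in $B_{r,s}$. By (K1) and (S1), each position receives
exactly one level. List the positions of level $1$ from left to right, then
those of level $2$, and so on. This arrangement of $y$ spells the word obtained
from the one in (S3) by replacing each $x_{r,s}$ with $\pi_{B_{r,s}}(y_r)$. By
(K2), this word is in $L$.

An inversion consists of a position in some $y_r$ with a letter $a\in B_{r,s}$
and a later position in some $y_{r'}$ with a letter $b\in B_{r',s'}$, where
$s'<s$. We have $(b,a)\in R$, by (S2) if $r<r'$ and by (K3) if $r=r'$. Thus, the
arrangement is admissible and $y\in R^*(L)$.

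For the second statement, let $\ell(i)\in\{1,\ldots,d\}$ be the number of the
run containing the position $i$ of $t$. For $i<j$, the pair $(j,i)$ is an
inversion if and only if $\ell(j)<\ell(i)$. Since $R$ is irreflexive, $\ell$ is
non-decreasing along the occurrences of any fixed letter. Cut $t$ in front of
each position at which $\ell$ is larger than at the previous occurrence of the
same letter. There are at most $(d-1)|A|<k$ cuts. After adding empty pieces, we
have $t=y_1\cdots y_k$, where equal letters in the same $y_r$ lie in the same
run.

Let $B_{r,s}$ be the set of letters at those positions $i$ of $y_r$ with
$\ell(i)=s$, and let $x_{r,s}:=\pi_{B_{r,s}}(y_r)$. Then (S1) holds by the choice
of the cuts. The word in (S3) is the one spelled by the given arrangement, and
so it lies in $L$. Admissibility yields (S2), as well as (K3) for $y=y_r$.
Finally, $y_r$ satisfies (K1) and (K2) by definition. Hence, $t\in K_1\cdots
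K_k$.
\end{proof}

\begin{lemma}\label{lemma:closure}
Let $\V\subseteq\DS$ and $L\in\Pol{\V}$. For every semi-commutation $R$, we have
$R^*(L)\in\Pol{\V\vee\Sl}$. A finite automaton for $R^*(L)$ can be computed from
$R$ and a finite automaton for $L$.
\end{lemma}
\begin{proof}
Take $d$ from Lemma \ref{lemma:runs}. By Lemma \ref{lemma:schemes}, $R^*(L)$ is
the union of the languages of all $d$-schemes. Condition (S3) and the sets $K_r$
depend on the words $x_{r,s}$ only through their images in the syntactic monoid
of $L$. The union is therefore finite. By (F2), it suffices to show that each of
(K1)--(K3) defines a language in $\Pol{\V\vee\Sl}$.

For (K1), note that $B^*$ is a language of $\Sl$ for each $B\subseteq A$. The set
$\{y\mid x\le_L y\}$ is the intersection of those quotients of $L$ that contain
$x$, and $L$ has only finitely many quotients. Thus, this set and its inverse
images under projections are in $\Pol{\V}$, which covers (K2). Condition (K3)
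defines an intersection of languages $(A\setminus\{a\})^*(A\setminus\{b\})^*$,
one for each $a\in B_{r,s}$ and $b\in B_{r,s'}$ with $s'<s$ and $(b,a)\notin R$.
These belong to $\Pol{\Sl}$.

To compute the closure, construct an automaton for the union $U_d$ of the
languages of all $d$-schemes, for $d=1,2,\ldots$ in turn. Stop as soon as $U_d$
contains $L$ and is closed under one step of $\step{R}$. Both conditions are
decidable for regular languages, and we have seen that they hold for some $d$.
Since $U_d\subseteq R^*(L)$ for every $d$, they imply $U_d=R^*(L)$.
\end{proof}

The next two lemmas show that neither the restriction to $\DS$ nor the join with
$\Sl$ can be dropped.

\begin{lemma}\label{lemma:ab}
Let $R$ be a non-empty semi-commutation on $A$. Every positive variety that
contains $(ab)^*$ contains a language $L\subseteq A^*$ such that $R^*(L)$ is not
regular.
\end{lemma}
\begin{proof}
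After renaming letters, we may assume $(a,b)\in R$. Consider the morphism
$A^*\to\{a,b\}^*$ that fixes $a$ and $b$ and maps all other letters to $aa$. The
inverse image of $(ab)^*$ is $L=(ab)^*$, now regarded as a language over $A$. We
have $R^*(L)\cap b^*a^*=\{b^na^n\mid n\ge0\}$.
\end{proof}

\begin{lemma}\label{lemma:sl}
If $\Sl\not\subseteq\V$, then $\Pol{\V}$ is not closed under partial
commutations.
\end{lemma}
\begin{proof}
A finite monoid that is not a group has an idempotent $e\ne1$, and its submonoid
$\{1,e\}$ generates $\Sl$. Hence, $\V\subseteq\Grp$. Let $A=\{a,b,c\}$,
$I=\{(a,b),(b,a)\}$, and $L=A^*aA^*bA^*\in\Pol{\V}$. Then $I^*(L)$ contains $ba$,
but no word $bc^na$ with $n\ge1$. However, a monomial over $\Grp$ that contains
$ba$ also contains $bc^na$ whenever $c^n$ is mapped to $1$ in each of the groups
involved. Thus, $I^*(L)\notin\Pol{\V}$.
\end{proof}

\begin{theorem}\label{thm:varieties}
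For a variety $\V$ of finite monoids, the following are equivalent:
\begin{enumerate}
\item\label{v:some} There is a non-empty semi-commutation $R$ on some alphabet
$A$ such that $R^*(L)$ is regular for every language $L\subseteq A^*$ of $\V$.
\item\label{v:all} $R^*(L)$ is regular for every semi-commutation $R$ and every
$L\in\Pol{\V}$.
\item\label{v:closed} $\Pol{\V\vee\Sl}$ is closed under all semi-commutations.
\item\label{v:ds} $\V\subseteq\DS$.
\end{enumerate}
Moreover, $\Pol{\V}$ is closed under all partial commutations if and only if
$\Sl\subseteq\V\subseteq\DS$. In particular, the closure of a group language, or
of a polynomial of group languages, under any partial commutation is effectively
regular.
\end{theorem}
\begin{proof}
Lemma \ref{lemma:closure}, applied to $\V\vee\Sl$, shows that \ref{v:ds} implies
\ref{v:closed}. Clearly, \ref{v:closed} implies \ref{v:all}, and \ref{v:all}
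implies \ref{v:some}. By (F1) and Lemma \ref{lemma:ab}, \ref{v:some} implies
\ref{v:ds}.

If $\Sl\subseteq\V\subseteq\DS$, then $\Pol{\V}$ is closed by \ref{v:closed}.
Conversely, if it is closed under partial commutations, then \ref{v:some} holds,
so $\V\subseteq\DS$, and Lemma \ref{lemma:sl} gives $\Sl\subseteq\V$. The last
statement is Lemma \ref{lemma:closure} for $\V=\Grp$.
\end{proof}

\section{Closures of languages in $\W$}

By Lemma \ref{lemma:ab}, a positive variety with regular closures under a
non-empty partial commutation $I$ has to lie inside $\W$. We now show that $\W$
itself has regular closures precisely when $I$ has no induced four-cycle.

The inequality in (F3) does not let us swap two neighboring letters, as we did
in Lemma \ref{lemma:exchange}. It does let us delete a letter in one place and
insert it in another. This will be enough if the letter commutes with everything
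it passes, and the absence of four-cycles provides such a letter.

A \emph{split} of a pair $(u,v)$ of words is a word whose letters are colored $1$
or $2$ such that
\begin{itemize}
\item the letters of color $1$ form a word equivalent to $u$,
\item the letters of color $2$ form a word equivalent to $v$,
\item $(b,a)\in I$ whenever a letter $b$ of color $2$ stands to the left of a
letter $a$ of color $1$.
\end{itemize}
The \emph{weight} of a split is the number of pairs of positions as in the third
condition. A \emph{turn} is such a pair of adjacent positions. Every split of
$(u,v)$ is equivalent to $uv$. Conversely, every word equivalent to $uv$ can be
colored so as to become a split: take an admissible arrangement of $uv$ that
spells it, and give color $1$ to the positions of $u$ and color $2$ to those of
$v$. Thus, $uv\in I^*(L)$ if and only if $L$ contains a split of $(u,v)$.

\begin{lemma}\label{lemma:turns}
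Let $L\in\W$ and suppose that $I$ has no induced four-cycle. There is an $m$
such that, whenever $uv\in I^*(L)$, the language $L$ contains a split of $(u,v)$
with at most $m$ turns.
\end{lemma}
\begin{proof}
Let $\varphi:A^*\to M$ be the morphism onto the syntactic ordered monoid of $L$.
For each pair $x,y\in M$ of mutually inverse elements, we fix a word
$z_{x,y}\in\{\alpha,\beta\}^+$ with the following properties:
\begin{itemize}
\item Its value under $\alpha\mapsto x$, $\beta\mapsto y$ lies in the minimal
ideal of the submonoid generated by $x$ and $y$.
\item It has equally many $\alpha$'s and $\beta$'s, and for each $i$, the $i$-th
$\beta$ precedes the $i$-th $\alpha$.
\end{itemize}
To obtain it, take a word whose value is in the minimal ideal, extend it to a
word $z_0$ with equally many $\alpha$'s and $\beta$'s, and use
$\beta^{|z_0|+1}z_0\alpha^{|z_0|+1}$. Let $N$ be the maximum of the numbers
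$\omega(2+2|z_{x,y}|)$.

Among the splits of $(u,v)$ in $L$, choose one of minimal weight. If it has $n$
turns, it can be written as
\[ u_0(v_1u_1)\cdots(v_nu_n)v_{n+1}, \]
where the $u_i$ have color $1$, the $v_i$ have color $2$, and $u_i,v_i\ne\lambda$
for $1\le i\le n$. For $1\le i<j\le n+1$, consider the word $s=v_iu_i\cdots
v_{j-1}u_{j-1}$. Its \emph{type} consists of $\varphi(s)$, the set of its letters
of each color, its first and its last letter, and the values under $\varphi$ of
$s$ without its first and of $s$ without its last letter. There are finitely
many types. By Ramsey's theorem, there is an $m$, depending only on $L$, such
that $n>m$ implies the existence of $N+1$ indices all of whose pairs have the
same type. We assume $n>m$ and construct a split in $L$ of smaller weight.

The indices delimit consecutive segments $s_1,\ldots,s_N$ of the split. They
have a common value $e$, which is idempotent, and common sets $Y_1$ and $Y_2$ of
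letters of color $1$ and $2$. Each segment begins with color $2$ and ends with
color $1$. Since $s_1$ precedes $s_2$, we have $Y_2\times Y_1\subseteq I$. If both
$Y_1$ and $Y_2$ contained two distinct letters that do not commute, these four
letters would induce a four-cycle. Hence, $Y_1$ or $Y_2$ is a clique of $I$.

Suppose first that $Y_2$ is a clique. Write $s_l=cs'_l$. Neither the letter $c$
nor $\varphi(s'_l)$ depends on $l$. Put
\[ x:=e\varphi(c), \qquad y:=\varphi(s'_l)e. \]
Then $xy=e$, $ex=x$, and $ye=y$, so $x$ and $y$ are mutually inverse. Let
$\gamma$ be a third symbol. We read the word $(\gamma z_{x,y}\gamma)^\omega$ from
left to right and, for each symbol, rewrite the next one or two segments not yet
used:
\[ \gamma:\ s_l\mapsto s_l, \qquad
   \alpha:\ s_l\mapsto s_lc, \qquad
   \beta:\ s_ls_{l+1}\mapsto s'_ls_{l+1}. \]
The inserted letters receive color $2$. By the choice of $N$, there are enough
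segments. The three right-hand sides have the values $e$, $x$, and $y$. Thus, the
value of the rewritten stretch changes from $e$ to $(eze)^\omega$, where $z$ is
the value of $z_{x,y}$. By (F3), we have $e\le(eze)^\omega$, so the new word is
in $L$.

We check that it is a split of $(u,v)$. The sequence of letters of color $1$ is
unchanged. Since $c$ is inserted as often as it is deleted, the letters of color
$2$ in the stretch have merely been permuted, and they commute with each other.
The third condition holds inside the stretch because $Y_2\times Y_1\subseteq I$,
and for all other pairs because it held before.

Finally, regard the $i$-th deleted $c$ as having moved to the place of the $i$-th
inserted $c$. Since the $i$-th $\beta$ precedes the $i$-th $\alpha$, it has moved
to the right past at least one letter of color $1$. The other letters of color
$2$ keep their places relative to the letters of color $1$. Hence, the weight has
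decreased, a contradiction.

Now suppose that $Y_1$ is a clique. Write $s_l=s'_lc$ and put
$x:=e\varphi(s'_l)$ and $y:=\varphi(c)e$. Again, $xy=e$, and $x$ and $y$ are
mutually inverse. This time, we use the rules
\[ \gamma:\ s_l\mapsto s_l, \qquad
   \alpha:\ s_ls_{l+1}\mapsto s_ls'_{l+1}, \qquad
   \beta:\ s_l\mapsto cs_l, \]
where inserted letters receive color $1$. The right-hand sides again have the
values $e$, $x$, and $y$, and the same reasoning with the colors exchanged shows
that the result is a split in $L$. Each moved letter has color $1$ and has gone
to the left past a letter of color $2$. The weight has therefore decreased in
this case as well.
\end{proof}

\begin{lemma}\label{lemma:wregular}
If $L\in\W$ and $I$ has no induced four-cycle, then $I^*(L)$ is regular.
\end{lemma}
\begin{proof}
Let $\varphi$ be the syntactic morphism of $L$ and let $m$ be as in Lemma
\ref{lemma:turns}. The \emph{profile} of a word $u$ is the set of all tuples
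$(\varphi(u_i),\alp{u_i})_{0\le i\le m}$ such that $u_0\cdots u_m$ is equivalent
to $u$. There are finitely many profiles.

Let $u$ and $u'$ have the same profile and let $uv\in I^*(L)$. Then $L$ contains a
split $u_0v_1u_1\cdots v_mu_mv_{m+1}$ of $(u,v)$, where the $u_i$ have color $1$,
the $v_i$ have color $2$, and empty words are allowed. There are words $u'_i$
with the same values and the same letters as the $u_i$ such that $u'_0\cdots
u'_m$ is equivalent to $u'$. Substituting them for the $u_i$ gives a split of
$(u',v)$ in $L$. Hence, $u'v\in I^*(L)$, and regularity follows from the
Myhill--Nerode theorem.
\end{proof}

Both negative results about $\W$ are witnessed by one language. Let $A$ contain
the distinct letters $a,b,c,d$, and let $C:=\{abcd,bcda,cdab,dabc\}$. A
\emph{defect} is a word $xy$ with $x,y\in C$ and $x\ne y$. We define
\[ H:=(abcd)^*\cup\{w\in A^*\mid w\text{ contains a defect as a factor}\}. \]

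\begin{lemma}\label{lemma:h}
The language $H$ belongs to $\W$.
\end{lemma}
\begin{proof}
Consider the regular languages $L$ such that, for all words $p,q,f,g$ and all
sufficiently large $n$,
\[ p(fg)^nq\in L \quad\text{implies}\quad p(fg)^nf(fg)^nq\in L. \]
This property is preserved by finite unions, finite intersections, quotients,
and inverse morphisms, and $(ab)^*$ does not have it. These languages thus form a
positive variety contained in $\W$, and it suffices to verify the property for
$H$.

We may assume $fg\ne\lambda$ and $n\ge8$. If $p(fg)^nq$ contains a defect, then so
does $p(fg)^n$ or $(fg)^nq$, and we are done. Otherwise, let
$p(fg)^nq\in(abcd)^*$. Then $fg$ is a power of some $x\in C$. If $4$ divides $|f|$,
then $f$ is a power of $x$ as well, and $p(fg)^nf(fg)^nq\in(abcd)^*$. If not, then
$(fg)^nf$ ends in a word $y\in C$ with $y\ne x$, and $(fg)^nf(fg)^n$ contains the
defect $yx$.
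\end{proof}

\begin{lemma}\label{lemma:cycle}
If $a,b,c,d$, in this order, form an induced cycle of $I$, then $I^*(H)$ is not
regular.
\end{lemma}
\begin{proof}
The words equivalent to $(ac)^m(bd)^n$ are the interleavings of $(ac)^m$ and
$(bd)^n$. Suppose that one of them has a factor $xy$ with $x,y\in C$. The letters
$a$ and $c$ alternate, so they occur in $y$ in the same order as in $x$. The same
is true of $b$ and $d$. These two orders determine an element of $C$, and hence
$x=y$. Thus, no interleaving contains a defect. It follows that
$(ac)^m(bd)^n\in I^*(H)$ if and only if $m=n$.
\end{proof}

\begin{lemma}\label{lemma:leave}
Let $A=\{a,b,c,d\}$ and let $I$ consist of all pairs of distinct letters from
$\{b,c,d\}$. Then $I^*(H)\notin\W$.
\end{lemma}
\begin{proof}
Define $h:\{\alpha,\beta\}^*\to A^*$ by $h(\alpha):=abcdac$ and
$h(\beta):=bdabcd$. In a word equivalent to $h(z)$, the letters between two
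consecutive $a$'s form a permutation of $c$ at the junction of a factor
$\alpha\alpha$ of $z$, a permutation of $bbcdd$ at the junction of a factor
$\beta\beta$, and a permutation of $bcd$ everywhere else.

In a defect, on the other hand, the word between the two $a$'s is a prefix of
$bcd$ followed by a suffix of $bcd$, and its length is not $3$. Such a word is
not $c$. It is not a permutation of $bbcdd$ either, since two $b$'s and two $d$'s
would force it to be $bcdbcd$. Thus, no word equivalent to $h(z)$ contains a
defect.

Consequently, $h(z)\in I^*(H)$ if and only if $h(z)$ is equivalent to a word in
$(abcd)^*$. This holds exactly when $z$ does not begin with $\beta$, does not end
with $\alpha$, and contains neither $\alpha\alpha$ nor $\beta\beta$. Hence,
$h^{-1}(I^*(H))=(\alpha\beta)^*$, which is not in $\W$. Since $\W$ is closed under
inverse morphisms, the lemma follows.
\end{proof}

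\begin{theorem}\label{thm:w}
For a partial commutation $I$ on $A$, the following are equivalent:
\begin{enumerate}
\item\label{w:regular} $I^*(L)$ is regular for every $L\subseteq A^*$ in $\W$.
\item\label{w:cycle} $I$ has no induced cycle of length four.
\end{enumerate}
If these conditions hold and $I\ne\emptyset$, then the languages over $A$ in a
positive variety all have regular closures under $I$ if and only if the positive
variety is contained in $\W$. There is a transitive partial commutation under
which $\W$ is not closed.
\end{theorem}
\begin{proof}
Lemma \ref{lemma:wregular} shows that \ref{w:cycle} implies \ref{w:regular}, and
Lemmas \ref{lemma:h} and \ref{lemma:cycle} give the converse. A positive variety
not contained in $\W$ contains $(ab)^*$ by (F3), so the second statement follows
from Lemma \ref{lemma:ab}. The last one follows from Lemmas \ref{lemma:h} and
\ref{lemma:leave}.
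\end{proof}

\begin{thebibliography}{CHM08}

\bibitem[Alm94]{Alm94}
J.~Almeida.
\emph{Finite Semigroups and Universal Algebra}.
World Scientific, 1994.

\bibitem[Arf91]{Arf91}
M.~Arfi.
Op\'erations polynomiales et hi\'erarchies de concat\'enation.
\emph{Theoretical Computer Science}, 91:71--84, 1991.

\bibitem[BMT07]{BMT07}
A.~Bouajjani, A.~Muscholl, and T.~Touili.
Permutation rewriting and algorithmic verification.
\emph{Information and Computation}, 205:199--224, 2007.

\bibitem[CGP13]{CGP13}
A.~Cano, G.~Guaiana, and J.-\'E.~Pin.
Regular languages and partial commutations.
\emph{Information and Computation}, 230:76--96, 2013.
Preliminary version: When does partial commutative closure preserve regularity?,
ICALP 2008.

\bibitem[CHM08]{CHM08}
G.~C\'ec\'e, P.-C.~H\'eam, and Y.~Mainier.
Efficiency of automata in semi-commutation verification techniques.
\emph{RAIRO Theoretical Informatics and Applications}, 42:197--215, 2008.

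\bibitem[CL87]{CL87}
M.~Clerbout and M.~Latteux.
Semi-commutations.
\emph{Information and Computation}, 73:59--74, 1987.

\bibitem[CP04]{CP04}
A.~Cano G\'omez and J.-\'E.~Pin.
Shuffle on positive varieties of languages.
\emph{Theoretical Computer Science}, 312:433--461, 2004.

\bibitem[GRS04]{GRS04}
G.~Guaiana, A.~Restivo, and S.~Salemi.
On the trace product and some families of languages closed under partial
commutations.
\emph{Journal of Automata, Languages and Combinatorics}, 9(1):61--79, 2004.

\bibitem[Has91]{Has91}
K.~Hashiguchi.
Recognizable closures and submonoids of free partially commutative monoids.
\emph{Theoretical Computer Science}, 86:233--241, 1991.

\bibitem[Hof20]{Hof20}
S.~Hoffmann.
State complexity bounds for the commutative closure of group languages.
arXiv:2004.11772, 2020.

\bibitem[PW97]{PW97}
J.-\'E.~Pin and P.~Weil.
Polynomial closure and unambiguous product.
\emph{Theory of Computing Systems}, 30:383--422, 1997.

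\bibitem[Sak92]{Sak92}
J.~Sakarovitch.
The ``last'' decision problem for rational trace languages.
In \emph{LATIN '92}, LNCS 583, pages 460--473. Springer, 1992.

\bibitem[Zet11]{Zet11}
G.~Zetzsche.
On the capabilities of grammars, automata, and transducers controlled by monoids.
arXiv preprint, March 2011. Lemma numbers refer to this version.

\end{thebibliography}

\end{document}
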